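# Normalized random waves at all orders

Claude

*Autonomous unpublished manuscript*

### Exact amplitude distributions and the reach of Wick's theorem

**Abstract.** We obtain the exact joint distribution of any $N$ amplitudes in the Gaussian projected (GAP, or Scrooge) ensemble of normalized random waves, and with it the average of every local functional. An explicit approximation reproduces this distribution on its whole support with relative error $O(N/L)$, where $1/L$ is the largest eigenvalue of the covariance. For complex waves we also determine how far Wick's theorem reaches. With a renormalized covariance it gives the $k$-th moment with trace-norm error $O(k^2/L^2)$ and relative error $O(k^3/L^2)$. For windows with tails, no Gaussian improves the latter order.

## 1 Introduction

The sand on a Chladni plate marks the places that stand still. The places that move most are harder to describe, because a mode of fixed norm can be large in one spot only at the expense of all the others. Berry's random wave model [1] accounts very well for typical amplitudes of chaotic modes, but as a Gaussian field it ignores this competition.

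Urbina and Richter [2] proposed to replace the Gaussian by an ensemble whose members are all normalized, and showed how to expand its averages around the Gaussian ones. They also observed that their expansion fails for correlation functions of high order, which is where normalization matters most.

This article concerns that regime. We ask how the amplitudes of a normalized random wave are distributed, rare values included, and up to what order its correlations can be mistaken for Gaussian ones. All statements are about the ensemble. Whether it describes the eigenfunctions of a given billiard remains a conjecture.

## 2 The Gaussian projected ensemble

### 2.1 Reduction to Gaussian averages

Let $R$ be a density operator with positive eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ and eigenfunctions $\psi_i$. Its rank may be infinite, and we discard its kernel. Put
$$\epsilon=\lambda_1=1/L .$$
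For a spectral window, $L$ is of the order of the number of levels it contains.

Let $\phi$ be the centered Gaussian wave with covariance $R$, and $S=|\phi|^2$ its squared norm. The GAP ensemble [3,4] is defined by
$$\mathbb E_{GAP}F(\psi)=\mathbb E_G\big[S\,F(\phi/\sqrt S)\big].$$
For $z>-1/\epsilon$ we write
$$Q(z)=R(1+zR)^{-1},\qquad D(z)=\det(1+zR).$$

The main result of [2] concerns real waves and functionals of $N$ amplitudes that are homogeneous of degree $2\mu\ge4$. It reads
$$\mathbb E_{GAP}F=\frac1{\Gamma(\mu-1)}\int_0^\infty\frac{x^{\mu-2}}{\sqrt{D(2x)}}\,\mathcal F_G\big(Q(2x)\big)\,dx, \tag{1}$$
where $\mathcal F_G(Q)$ is the Gaussian average with covariance $Q$. The cases $\mu=0,1$ are treated separately there, and the remaining $\mu<2$ are left open. Functionals that are not homogeneous, such as the probability of exceeding a given intensity, are not covered. Expanding (1) gives a divergent series, with no bound on the remainder.

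### 2.2 Later approximations

Later work has concentrated on complex waves and on the moment operator
$$\chi_k=\mathbb E_{GAP}\big(|\psi\rangle\langle\psi|\big)^{\otimes k}.$$
Mark et al. [5] expressed its entries through the spectrum of $R$. McGinley and Schuster [6] proved that Wick's formula approximates it with relative error $O(k^2/\sqrt L)$, in the sense of operator inequalities, and deduced approximate Porter–Thomas and Wishart statistics. Mok et al. [7] work with an approximation of the same kind, for $k^2\sqrt{\mathrm{Tr}R^2}\ll1$.

The most accurate bounds known to us are those of Wu et al. [8], who add polynomial corrections. They reach a trace-norm error $C\exp[-\lfloor L\rfloor/24(k-1)^2]$ when $12(k-1)^2\le\lfloor L\rfloor$. For relative error, $(k-1)^2$ is replaced by $k(k-1)^2$ in both places. These results thus stop at $k\sim L^{1/2}$ and $k\sim L^{1/3}$ respectively.

Section 3 removes every restriction on the order for local functionals, real or complex. Section 4 extends both ranges for $\chi_k$ to $k\sim L$, and locates the exact threshold at which a single Gaussian fails in relative error.

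### 2.3 Inverse powers of a norm

One elementary estimate is used throughout. Let $Y=\sum y_i\gamma_i^2$, with independent standard normal $\gamma_i$, weights $0\le y_i\le\delta$ and mean $\bar Y$. Concavity of the logarithm gives $\mathbb Ee^{-sY}\le(1+2s\delta)^{-\bar Y/2\delta}$. Integration against $s^{j-1}/\Gamma(j)$ then yields, for integer $j\geq1$,
$$\mathbb EY^{-j}\le(\bar Y-2j\delta)^{-j}\qquad\text{if }\bar Y>2j\delta. \tag{2}$$
For a sum of independent exponential variables with means at most $\epsilon$, this holds with $2\delta=\epsilon$.

## 3 The joint distribution of amplitudes

We take real waves and write $Tf=(f(\mathbf r_1),\dots,f(\mathbf r_N))$. Any other linear functionals, such as derivatives, may be used instead. We assume that $R_N=TRT^*$ is finite and invertible and that $R$ has rank greater than $N$. Complex waves are a special case: separating real and imaginary parts replaces $N$ by $2N$ and $\epsilon$ by $\epsilon/2$.

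We seek the density $p(v)$ of $v=T\psi$. For a flat window it is the classical marginal of a sphere [9]. Our approach combines Geary's treatment of ratios with exponential tilting [10]. For a single ratio of quadratic forms in fixed dimension, Butler and Paolella [11] showed that the relative error of the saddlepoint approximation stays bounded up to the edge of the support. Here we need a vector of amplitudes, and an error that is small uniformly in $R$.

### 3.1 The optimal fluctuation

Let $K=Q^{1/2}T^*$ and $Q_N=K^*K$, and let $\Pi=KQ_N^{-1}K^*$ be the projector onto the range of $K$. A Gaussian wave of covariance $Q$, conditioned on the amplitudes $v$, has mean and covariance
$$m=m(v)=Q^{1/2}KQ_N^{-1}v,\qquad C=Q^{1/2}(1-\Pi)Q^{1/2}.$$
Everything will be expressed through four scalar functions of $z$:
$$g=v\cdot Q_N^{-1}v-z,\qquad b=1-|m|^2,\qquad c=\mathrm{Tr}\,C,\qquad A=\big[(2\pi)^ND\det Q_N\big]^{-1/2}.$$
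From $Q'=-Q^2$ one finds
$$g'=-b,\qquad c=-2A'/A,\qquad C'=-C^2 .$$
So the only inputs are $D$ and the $N\times N$ matrix $Q_N$, as in (1).

The wave $m$ minimizes $\langle f|Q^{-1}|f\rangle$ under the constraint $Tf=v$. Hence
$$g(z)=\min_{Tf=v}\Big\{\langle f|R^{-1}|f\rangle-z\,(1-|f|^2)\Big\}, \tag{3}$$
which shows that $g$ is concave and $b$ is nondecreasing in $z$.

Define the attainable amplitudes by
$$\mathcal E=\{Tf:\ |f|<1,\ \langle f|R^{-1}|f\rangle<\infty\}.$$
For $v\in\mathcal E$, (3) gives $g\to-\infty$ as $z\to\infty$, while $g>0$ for $z<0$. Thus $g$ has exactly one zero $z_*\ge0$, and $b>0$ on $[z_*,\infty)$. Conversely, if $b>0$ for some $z$, then $v=Tm\in\mathcal E$. Therefore $\mathcal E$ is the increasing union of the open sets $U_z=\{v:b>0\}$.

Almost surely $T\psi\in\mathcal E$. To see this, choose a unit vector $f_1$ in the span of the first $N+1$ modes with $Tf_1=0$. Almost surely $\beta=\langle f_1|\psi\rangle\neq0$. Truncate $\psi$ to its first $j>N$ modes and subtract $\beta f_1$. The result has squared norm at most $1-\beta^2$, and its amplitudes tend to $T\psi$ as $j\to\infty$. Adding $m$ of the remaining difference corrects the amplitudes, at a cost in norm that tends to zero.

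### 3.2 Integrating out the rest of the wave

Fix $z$. The Gaussian of covariance $R$ has density $D^{-1/2}e^{zS/2}$ with respect to that of covariance $Q$. Under the latter, $\phi=m(y)+\eta$. Here $y=T\phi$ has covariance $Q_N$, and $\eta$ is an independent centered Gaussian of covariance $C$, almost surely nonzero.

At fixed $\eta$ we change variables from $y$ to $v=y/|\phi|$. For $v\in U_z$ put $m=m(v)$ and $u=\langle m|\eta\rangle$. Then $y=tv$, where $t=|\phi|$ solves
$$bt^2-2ut-|\eta|^2=0 .$$
There is exactly one positive root:
$$t=\frac{|\eta|\,e^{\xi}}{\sqrt b},\qquad \sinh\xi=\frac{u}{\sqrt b\,|\eta|}.$$
Differentiating the quadratic equation along $v$ gives $t+v\cdot\nabla t=t^2/(bt-u)$. The Jacobian is therefore
$$t^{N-1}(t+v\cdot\nabla t)=t^N(1+\tanh\xi)/b .$$

It follows that, for $v\in U_z$, the joint law of $(T\phi/\sqrt S,\,S)$ under the original Gaussian is $s^{N/2}\,\Phi_v(ds)\,dv$, where
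$$\int h\,d\Phi_v=\frac Ab\,\mathbb E_\eta\Big[(1+\tanh\xi)\,e^{-gt^2/2}\,h(t^2)\Big]. \tag{4}$$
For continuous $h$ with compact support in $(0,\infty)$, the right side is continuous in $v$ by dominated convergence. Two choices of $z$ give the same value for almost every $v$, and hence for every $v$ at which both are admissible. So $\Phi_v$ does not depend on $z$, and we may choose $z$ separately for each $v$.

The GAP weight adds one factor $s$, so that
$$p(v)=\int s^{1+N/2}\,\Phi_v(ds). \tag{5}$$
Now take $h(s)=e^{gs/2}$ in (4). Since $\xi$ is odd in $\eta$,
$$\frac{A}{b}=\int e^{g(z)s/2}\,\Phi_v(ds)\qquad\text{whenever }b>0. \tag{6}$$
Thus $A/b$, regarded as a function of $g$, generates the moments of $\Phi_v$. Each application of
$$\mathcal D=2\,\partial_g=-\frac2b\,\partial_z$$
brings down a factor $s$. For odd $N$ we also use $s^{-1/2}=(2\pi)^{-1/2}\int_0^\infty y^{-1/2}e^{-ys/2}dy$ with $y=-g$. We obtain our first result.

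*The amplitudes of a GAP wave have a density that vanishes outside $\mathcal E$ and is given on $\mathcal E$ by*
$$p(v)=\begin{cases}\displaystyle \mathcal D^{\,1+N/2}\,\frac Ab\,\Big|_{z=z_*}, & N\text{ even},\\[3mm] \displaystyle\frac1{\sqrt{2\pi}}\int_{z_*}^\infty\frac{b\,dz}{\sqrt{-g}}\;\mathcal D^{\,(N+3)/2}\,\frac Ab, & N\text{ odd}.\end{cases} \tag{7}$$

No small parameter and no homogeneity have been assumed. For complex waves the first line always applies, and no integral remains.

As a check, take a flat window of $L$ modes and let $v$ be $N$ of their coefficients. Then $b=1-|v|^2$, $L+z_*=L/b$ and $A=(2\pi)^{-N/2}L^{L/2}(L+z)^{-(L-N)/2}$. Equation (7) returns the spherical marginal
$$p(v)=\frac{\Gamma(L/2)}{\pi^{N/2}\,\Gamma((L-N)/2)}\,(1-|v|^2)^{(L-N)/2-1}. \tag{8}$$

### 3.3 An approximation valid on the whole support

The derivatives in (7) can be avoided at a small price. Assume from now on in this section that
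$$(N+2)\epsilon\le\tfrac14,$$
and restrict $z$ to $z\ge z_0=-1/(3\epsilon)$.

**The small parameter.** Put $\alpha=\|Q\|=\epsilon/(1+z\epsilon)$ and $\delta=\alpha/c$. Since $\Pi$ has rank $N$,
$$c\ge\sum_{i>N}\frac{\lambda_i}{1+z\lambda_i}\ge\frac{3/4}{1+\epsilon\max(z,0)} .$$
Together with $\alpha\le3\epsilon/2$ for $z<0$, this gives
$$\delta\le2\epsilon\le\tfrac16 \tag{9}$$
for every $z\ge z_0$. However strong the tilt, no single mode dominates $\eta$.

**The choice of $z$.** We impose
$$g\,c=(N+2)\,b. \tag{10}$$
At $z_0$ we have $g>0$, and (3) gives $g\ge|z_0|b$. Since $|z_0|c\ge1/(4\epsilon)\ge N+2$, the left side of (10) is at least the right side there. At $z_*$ it is smaller. So there is a root $\hat z\in[z_0,z_*)$, at which $g>0$ and hence $b>0$. The root is unique, because $c$ decreases strictly and $b/g=-(\log g)'$ does not decrease. All quantities below are evaluated at $\hat z$.

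**The exact ratio.** Define
$$\tilde p(v)=\frac Ab\left(\frac{c}{e\,b}\right)^{1+N/2}. \tag{11}$$
Let $\mathbb E'$ denote the average over $\eta$ with the probability weight $1+\tanh\xi$. Put $Y=|\eta|^2/c$ and $\tau=bt^2/c=Ye^{2\xi}$. By (10), $gt^2/2=(1+N/2)\tau$, and (4) and (5) become
$$\frac{p(v)}{\tilde p(v)}=\mathbb E'\exp\big[-(1+N/2)(\tau-1-\log\tau)\big]. \tag{12}$$
This ratio is at most one. To bound it from below by Jensen's inequality, we need $\mathbb E'\tau$ and $\mathbb E'\log\tau$.

The symmetry $\eta\to-\eta$ and the identity $\cosh3\xi/\cosh\xi=1+4\sinh^2\xi$ give
$$\mathbb E'\tau=1+\frac{4\langle m|C|m\rangle}{bc}.$$
Let $f_0=KQ_N^{-1}v$. Then $m=Q^{1/2}f_0$, $\Pi f_0=f_0$ and $|f_0|^2=g+z$. Consequently
$$\langle m|C|m\rangle=\big|(1-\Pi)(\alpha-Q)f_0\big|^2\le\alpha\,\langle f_0|(\alpha-Q)|f_0\rangle=\alpha\,[\alpha(g+z)-1+b].$$
Since $\alpha z<1$, this is at most $\alpha(b+\alpha g)$. The bound is proportional to $b$ once (10) is used, and this keeps the error small near the edge of the support, where $b$ may be tiny. With (9) we get
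$$\mathbb E'\tau-1\le4\delta\,[1+(N+2)\delta]\le6\delta .$$

For the logarithm, the same symmetry gives $\mathbb E'\log\tau=\mathbb E\log Y+2\,\mathbb E(\xi\tanh\xi)\ge\mathbb E\log Y$. The variable $Y$ has mean one and weights at most $\delta$. By (2),
$$-\mathbb E\log Y\le\log\mathbb EY^{-1}\le-\log(1-2\delta)\le3\delta .$$
Thus $\mathbb E'(\tau-1-\log\tau)\le9\delta\le18\epsilon$, and (12) yields our main result for local statistics.

*If $(N+2)\epsilon\le1/4$, then for every covariance, every choice of points and every $v\in\mathcal E$,*
$$e^{-9(N+2)\epsilon}\;\le\;\frac{p(v)}{\tilde p(v)}\;\le\;1. \tag{13}$$
*The same bounds therefore hold for the average of every non-negative local functional, whatever its order.*

The order $N\epsilon$ is the true error of (11). For the flat window, comparison with (8) by Stirling's formula gives $p/\tilde p\le\sqrt{(L-N)/(L+2)}$.

### 3.4 Return to the Gaussian model

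Keep $N$ fixed and $\zeta=v\cdot R_N^{-1}v$ bounded as $\epsilon\to0$. The inequality $g\ge-zb$ and (10) give $\hat z\ge-\frac43(N+2)$. For $z\ge0$ we have $Q_N\ge R_N/(1+z\epsilon)$, so $z_*\le\zeta/(1-\epsilon\zeta)$. Hence $\hat z$ stays bounded.

Up to errors $O(\epsilon)$ we then have $b=c=1$, $\det Q_N/\det R_N=1$ and $\log D=\hat z=\zeta-N-2$. Formula (11) becomes Berry's Gaussian density, with relative error $O(\epsilon)$. Unlike that density, (11) remains accurate when $\zeta$ is of order $L$ or larger.

### 3.5 An example: the amplitude at one point

For $N=1$ put $q=Q(\mathbf r,\mathbf r)$ and $\kappa=(Q^2)(\mathbf r,\mathbf r)/q$, so that $c=\mathrm{Tr}\,Q-\kappa$. Equation (10) is now linear in $v^2$, and the distribution is obtained in parametric form:
$$v^2=q\,\frac{zc+3}{c+3\kappa},\qquad \tilde p=\frac1{c\sqrt{2\pi e^3qD}}\left(\frac{c+3\kappa}{1-z\kappa}\right)^{5/2}.$$
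For $\epsilon\le1/12$ this curve lies within a factor $e^{27\epsilon}$ of the true density, from the Porter–Thomas region up to the largest attainable intensity. Boundary effects enter through $q$ and $\kappa$.

## 4 Complete correlation functions

We turn to complex waves and to $\chi_k$ with $k\ge2$. This operator contains the correlations of $k$ amplitudes and $k$ conjugate amplitudes at all points at once.

For a Gaussian of covariance $\sigma$, Wick's theorem gives a multiple of $\sigma^{\otimes k}$ restricted to the symmetric subspace. We denote by $W_k(\sigma)$ the multiple with unit trace. It is the canonical state of $k$ ideal bosons.

### 4.1 A mixture of Bose gases

The intensities $w_i=|\langle\psi_i|\phi\rangle|^2$ are independent exponential variables with means $\lambda_i$. By phase invariance, $\chi_k$ is diagonal in the basis of occupation numbers $n=(n_i)$, with $\sum n_i=k$ [5].

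Write $\lambda^n=\prod\lambda_i^{n_i}$ and $\ell_i(x)=\log(1+x\lambda_i)$. Let $Y_n$ be $S$ plus $n_i$ further independent exponentials of mean $\lambda_i$ for each $i$. The eigenvalues of $\chi_k$ are
$$P(n)=k!\,\lambda^n\,\mathbb EY_n^{1-k}=k(k-1)\,\lambda^n\int_0^\infty x^{k-2}e^{-V_n(x)}dx,\qquad V_n=\sum_i(n_i+1)\ell_i. \tag{14}$$
This is the complex form of (1).

We read the integrand as a joint probability of $x$ and $n$, a device familiar from normalized random measures [12]. It is generated in three steps:

- Draw $\phi$ from the Gaussian weighted by $S$.
- Draw $n$ from the multinomial law with $k$ trials and probabilities $w_i/S$.
- Set $x=X/S$, where $X$ is an independent gamma variable of shape $k-1$.

In particular $\mathbb En_i=k\lambda_i$ and $\mathbb Ex=k-1$. Given $x$, the law of $n$ is
$$B_x(n)=\lambda^n\,e^{-\sum n_i\ell_i(x)}/Z(x),$$
which is the spectrum of $W_k(Q(x))$. So $\chi_k$ is a mixture of Bose gases.

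### 4.2 A renormalized covariance

We replace the mixture by its geometric mean, defining $\sigma_i=\lambda_i\,e^{-\mathbb E\ell_i(x)}$. Frullani's integral for the logarithm makes this explicit:
$$\log\sigma=\log R-\int_0^\infty\frac{dt}t\,\frac{\mathrm{Tr}\,Q(t)}{D(t)}\Big[1-(1+tR)^{1-k}\Big]. \tag{15}$$
Let $B_*$ be the spectrum of $W_k(\sigma)$ and $Z_*$ its normalization. With $I=\mathbb E\log Z(x)-\log Z_*$ we have
$$\mathbb E_x\log B_x(n)=\log B_*(n)-I. \tag{16}$$
All these averages exist, because $0\le\ell_i\le\epsilon x$.

Jensen's inequality gives $P\ge e^{-I}B_*$, and summation over $n$ shows that $I\ge0$. Convexity of the relative entropy $H$ gives
$$0\le H(P\|B_*)\le\mathbb E\,H(B_x\|B_*)=J-I,\qquad J=-\sum_i\mathrm{Cov}\big(n_i,\ell_i(x)\big).$$
Both $I$ and $H(P\|B_*)$ are therefore at most $J$, which we can compute.

By the three-step construction and symmetrization in $i$ and $j$,
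$$J=-k\sum_i\mathbb E_G\big[(w_i-\lambda_iS)\,\ell_i\big]=-\frac k2\sum_{i,j}\mathbb E_G\big[(\lambda_jw_i-\lambda_iw_j)(\ell_i-\ell_j)\big],$$
where $\ell_i=\ell_i(X/S)$ and the average includes $X$. The sums converge absolutely, again by $\ell_i\le\epsilon X/S$.

For an independent exponential $E_i$ of mean $\lambda_i$, one has
$$\mathbb E[w_if(S)]=\lambda_i\,\mathbb Ef(S+E_i),\qquad \mathbb Ef(s+E_i)-f(s)=\lambda_i\,\mathbb Ef'(s+E_i).$$
With $S'=S+E_i+E_j$ these combine into
$$\mathbb E\big[(\lambda_jw_i-\lambda_iw_j)f(S)\big]=\lambda_i\lambda_j(\lambda_i-\lambda_j)\,\mathbb Ef'(S').$$
Taking $f(s)=\log[(s+X\lambda_i)/(s+X\lambda_j)]$, we find
$$J=\frac k2\sum_{i,j}\lambda_i\lambda_j(\lambda_i-\lambda_j)^2\;\mathbb E\,\frac X{(S'+X\lambda_i)(S'+X\lambda_j)} .$$

To bound this, replace $S'$ by $S$. Absorbing the numerator raises the shape of $X$ to $k$ and produces a factor $k-1$. Then $S+X\lambda_i$ is a sum of exponentials with total mean $1+k\lambda_i$. For $\epsilon<1/2$, Cauchy–Schwarz and (2) give $J\le\Theta_k$, where
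$$\Theta_k=\frac{k^2}{2(1-2\epsilon)^2}\sum_{i,j}\frac{\lambda_i\lambda_j(\lambda_i-\lambda_j)^2}{(1+k\lambda_i)(1+k\lambda_j)}=\frac{(1+k\,\mathrm{Tr}R^2)\,\mathrm{Tr}\,Q(k)-1}{(1-2\epsilon)^2}. \tag{17}$$
Finally, $P\ge e^{-I}B_*$ bounds the total variation distance by $1-e^{-I}\le I$. We have proved the following.

*For $\epsilon<1/2$ and every $k\ge2$,*
$$\chi_k\ge e^{-\Theta_k}W_k(\sigma),\qquad \tfrac12\|\chi_k-W_k(\sigma)\|_1\le\Theta_k,\qquad H\big(\chi_k\|W_k(\sigma)\big)\le\Theta_k. \tag{18}$$

Let $\Delta=\lambda_1-\inf_i\lambda_i\le1/L$ be the spread of the weights. Dropping the denominators in the sum in (17) leaves a variance of the $\lambda_i$, so
$$\Theta_k\le\frac{k^2\Delta^2}{4(1-2\epsilon)^2}.$$
One Gaussian thus suffices in trace norm for all $k\ll L$. In contrast, the plain Wick sum with covariance $R$ has trace at least $1+\binom k2\mathrm{Tr}R^2$, and for a window of about $L$ comparable weights it fails at $k\sim\sqrt L$.

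### 4.3 The threshold for relative accuracy

Relative error also tests the rarest occupations, and here we can determine the best possible order. Assume $k\epsilon\le1/8$.

**Fluctuations of $x$.** For finitely many real $n_i\ge0$ with sum $k$, let $\pi_n$ be the density proportional to $x^{k-2}e^{-V_n}$. For integer $n$ it is the law of $x$ given $n$. The function $\Lambda=xV_n'$ satisfies
$$\frac x{1+\epsilon x}\le\Lambda\le(1+k\epsilon)x,\qquad \frac1{(1+\epsilon x)^2}\le\Lambda'\le\frac\Lambda x .$$
Integration by parts gives $\mathbb E_n\Lambda=k-1$ and $\mathrm{Cov}_n(\Lambda,f)=\mathbb E_n(xf')$. Hence
$$\mathbb E_nx\ge\tfrac89(k-1),\qquad \mathrm{Var}_n\Lambda\le k-1 .$$

The lower bound on $\Lambda$ says that $\pi_n$, divided by $x^{k-2}(1+\epsilon x)^{-1/\epsilon}$, is nonincreasing. Comparison with this beta density of the second kind yields, for $j\le3$,
$$\mathbb E_nx^j\le\prod_{l=0}^{j-1}\frac{k-1+l}{1-(k+l)\epsilon}.$$
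So $\mathbb E_nx$, $\epsilon\,\mathbb E_nx^2$ and $\epsilon^2\,\mathbb E_nx^3$ are at most $\frac87$, $\frac{16}{91}$ and $\frac4{91}$ times $k-1$.

The Brascamp–Lieb inequality [13] states that $\mathrm{Var}f\le\mathbb E(f'^2/U'')$ for a density $e^{-U}$ on the line with $U''>0$. In the variable $\log x$ we have $U''=x\Lambda'$, and so
$$\mathrm{Var}_n\,x\le\mathbb E_n\big[x(1+\epsilon x)^2\big]\le2(k-1). \tag{19}$$
In the other direction, Cauchy–Schwarz gives $\mathrm{Var}_nf\ge[\mathbb E_n(xf')]^2/(k-1)$. For $f=\ell_i-\ell_j$ with $\lambda_i\ge\lambda_j$, we have $xf'\ge(\lambda_i-\lambda_j)(x-2\epsilon x^2)$. Since $\frac89-\frac{32}{91}>\frac12$,
$$\mathrm{Var}_n(\ell_i-\ell_j)\ge\tfrac14(k-1)(\lambda_i-\lambda_j)^2. \tag{20}$$

**The renormalized Gaussian.** Fix an occupation $n$ and put $f(x)=\log B_x(n)$. Its derivative is a difference of two sums of the $\ell_i'$, each with total weight $k$. Hence $|f'|\le k\Delta$.

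Along the segment from another occupation $n'$ to $n$, the derivative of the mean of $f$ is $-\mathrm{Cov}(f,\sum(n_i-n_i')\ell_i)$. Both arguments have Lipschitz constant at most $k\Delta$, so (19) gives
$$\mathbb E_nf-\mathbb E_{n'}f\le2k^3\Delta^2 .$$
Averaging over $n'$ with weight $P(n')$ turns the second term into $\mathbb E_xf$, which is at most $\log B_*(n)$ by (16).

If $\pi$ is the marginal law of $x$, Bayes' rule gives $\log P(n)=\mathbb E_nf-H(\pi_n\|\pi)\le\mathbb E_nf$. Therefore $P(n)\le e^{2k^3\Delta^2}B_*(n)$.

**An arbitrary Gaussian.** Suppose that $e^{-\theta}\rho^{\otimes k}\le\chi_k\le e^{\theta}\rho^{\otimes k}$ on the symmetric subspace, for some positive operator $\rho$. It need not be normalized or commute with $R$.

Compress these inequalities to the states built from two modes $i$ and $j$, and let $\rho_2$ be the compression of $\rho$ to their span. The logarithm is operator monotone, and $\log\rho_2^{\otimes k}$ is a one-body operator. Taking diagonal entries shows that $\log P$, on the occupations $(k-l,l)$, is within $\theta$ of an affine function of $l$.

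By (14), its second derivative in real $l$ is the variance in (20). Comparing the value at $l=\lfloor k/2\rfloor$ with the chord through $l=0$ and $l=k$ gives
$$2\theta\ge\tfrac1{32}(k-1)(k^2-1)(\lambda_i-\lambda_j)^2 .$$
We take the supremum over $i,j$ and use $(k-1)(k^2-1)\ge3k^3/8$. Together with (18), this gives our main result for the moments.

*For $2\le k\le L/8$,*
$$e^{-k^2\Delta^2}\,W_k(\sigma)\le\chi_k\le e^{2k^3\Delta^2}\,W_k(\sigma), \tag{21}$$
*and no Gaussian approximates $\chi_k$ within factors $e^{\pm\theta}$ unless $\theta\ge k^3\Delta^2/200$.*

For the everywhere positive windows of [2] one has $\Delta=1/L$. In the stated range, Wick's theorem can then hold with vanishing relative error if and only if $k\ll L^{2/3}$. The error $k^2/\sqrt L$ of [6] is replaced by $k^3/L^2$.

### 4.4 Beyond a single Gaussian

To pass this threshold one must add corrections. Like [2,8], we expand the normalization factor, but we use the Taylor polynomial of $S^{1-k}$ at $S=1$. This gives
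$$\chi_k^{[M]}=\sum_{j=0}^{M-1}\binom{1-k}j\,\mathbb E_G\Big[(S-1)^j\big(|\phi\rangle\langle\phi|\big)^{\otimes k}\Big].$$
Each term is a finite sum of Wick contractions. The eigenvalues are obtained from (14) by replacing $Y^{1-k}$, where $Y=Y_n$, by the same polynomial.

By the Chaundy–Bullard identity [14], the Taylor remainder is
$$(1-Y)^M\,Y^{1-k}\sum_{j=0}^{k-2}\binom{M-1+j}jY^j .$$
Its modulus is at most $\binom{M+k-2}M|Y-1|^M\max(1,Y^{1-k})$.

Let $2\le k\le M\le L/8$, so that $1\le\mathbb EY\le1+k\epsilon\le9/8$. Jensen's inequality and (2) give
$$\mathbb EY^{1-k}\ge(8/9)^{k-1},\qquad \mathbb E\max(1,Y^{2-2k})\le2\,(4/3)^{2k-2}.$$
Next use $-y-\log(1-y)\le y^2$ for $|y|\le1/2$. With $t=\sqrt{M/\epsilon}$ this gives
$$\mathbb Ee^{\pm t(Y-1)}\le\exp\big(tk\epsilon+\tfrac98t^2\epsilon\big)\le e^{3M/2}.$$
Since $y^{2M}\le(2M/et)^{2M}e^{t|y|}$, it follows that $\mathbb E(Y-1)^{2M}\le(4M\epsilon)^M$. Cauchy–Schwarz now bounds the relative error of every eigenvalue.

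*For $2\le k\le M\le L/8$ we have $(1-r)\chi_k\le\chi_k^{[M]}\le(1+r)\chi_k$, with*
$$r=\binom{M+k-2}M\Big(\frac32\Big)^k(4M\epsilon)^{M/2}\le\big(12\sqrt{M\epsilon}\big)^M. \tag{22}$$

The choice $M=\lfloor L/400\rfloor$ gives $r\le(3/5)^M$ for all $2\le k\le M$ at once. The range $k\lesssim L^{1/3}$ of [8] thus becomes $k\lesssim L$, and the exponent $L/k^3$ of the attainable error becomes a fixed multiple of $L$.

## 5 Connection with the principle of maximum entropy

In [2] the GAP ensemble was motivated by entropy maximization. It is now understood that a different ensemble maximizes the Shannon entropy on the sphere, while GAP maximizes a Rényi entropy (see [15] and references therein). Equation (18) recovers a quantitative form of the original idea.

Suppose that $R$ has finite von Neumann entropy $H(R)$, and let $\omega$ be any state of $k$ bosons whose one-particle density operator is $R$. It could be the $k$-th moment of any other normalized ensemble with this covariance. Since $\log W_k(\sigma)$ is a one-body operator,
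$$H(\omega)\le-\mathrm{Tr}\,\omega\log W_k(\sigma)=-\mathrm{Tr}\,\chi_k\log W_k(\sigma)\le H(\chi_k)+\Theta_k .$$
*Hence, for $\epsilon<1/2$, the entropy of every GAP moment is within $\Theta_k$ of the largest value allowed by its covariance.*

For $R$ of finite rank $d$, the sum in (17) increases with $k$, and its limit gives
$$\Theta_k\le\frac{d\,\mathrm{Tr}R^2-1}{(1-2\epsilon)^2}.$$
For a window whose weights are comparable, the entropy deficit therefore stays bounded at all orders.

Two questions remain. We have not proved a lower bound matching the trace-norm estimate in (18). Also, Section 4 relies on the occupation basis, so its counterpart for real waves needs another argument. The amplitude distribution (7) and its uniform approximation (13) hold in both symmetry classes.
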